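\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vect}{vec}

\begin{document}

\title{Finite-Sample Identification-Robust Inference in Factor Models with Any Number of Factors}
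\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
This paper gives subvector tests for factor models with normal errors that control size in finite samples, for any number of factors, any number of observed variables, and any strength of identification. They cover error variances, factor loadings, and coefficients in regressions with latent controls. All nuisance parameters are plugged in, and a scalar hypothesis is tested with one degree of freedom. When the factors can be estimated consistently, at any rate, the regression test is asymptotically equivalent to the t-test that observes them. We also find the minimax rate for error variances and factor variances, and attain it with a valid confidence set. With $n$ observations, $p$ variables, and identification strength $\kappa$, the rate is $\min\{1,n^{-1/2}(1+1/\kappa+p/(n\kappa^2))\}$. This formula covers both weak identification in low dimensions and weak factors in high dimensions.
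\end{abstract}

\section{Introduction}

Economists use factor models to learn about skills and other variables that are measured only with error; see \cite{HSU2006} and \cite{CHS2010}. Standard inference requires the measurements to be informative about every factor, and this can fail in two ways. With few measurements, the loadings may nearly violate the rank conditions of \cite{AR1956}, so that the model is weakly identified. With many measurements, the loadings may be too small for principal components to recover the factors, so that the factors are weak in the sense of \cite{Onatski2012}. This paper gives tests that are valid in both situations and determines how much can be learned in each.

The starting point is \cite{Cox2022}, who reparameterizes models with one or two factors so that a single parameter is weakly identified. The remaining parameters can then be plugged into the tests of \cite{SW2000} and \cite{Kleibergen2005}. His simulations show large power gains over tests that allow for weakly identified nuisance parameters, such as those of \cite{CZ2011}, \cite{DAndrews2017}, and \cite{IAndrews2018}. The approach holds the number of measurements fixed, requires certain loadings to be nonzero, and stops at two factors.

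We do not classify parameters. We divide the variables into two groups, extract factor scores from each, and compute the canonical correlations between the two sets of scores. The scores can come from any algorithm that commutes with rotations of the sample. There are three main results.

First, with $m$ factors, the canonical correlations beyond the $m$th are stochastically bounded by a known distribution (Theorem \ref{thm:bound}). The bound does not depend on the factors, the loadings, the number of variables, or the algorithm. It gives t-tests for regression coefficients and factor loadings. It also gives t-tests for error variances, which are the source of weak identification in \cite{Cox2022}. The reason is that a hypothesized error variance lets us split one measurement into two with independent errors.

Second, the tests are not conservative when identification is strong (Theorem \ref{thm:strong}). For a regression with latent controls, consistency of the estimated factors is enough for the test to match the infeasible t-test that uses the true factors.

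Third, we find the minimax rate for error variances and factor variances, for every number of factors and all large enough $n$ and $p$, with no restriction on their relative size (Theorems \ref{thm:upper} and \ref{thm:lower}). A confidence set based on Theorem \ref{thm:bound} attains the rate without knowledge of the strength of identification. When $p$ and $n$ are comparable, the set has length of order $n^{-1/2}$ even for factors that the sample eigenvalues cannot detect. It keeps shrinking until the strength is $n^{1/4}$ times below the detection threshold.

\cite{Schott1984} bounds the smallest roots in normal tests of dimensionality, and \cite{GKMC2012,GKM2019} obtain related bounds for the subvector Anderson-Rubin test in homoskedastic instrumental variables models. These results cover scores that are fixed linear combinations of the variables. The way we choose test directions in the proof of Theorem \ref{thm:bound} comes from \cite{GKMC2012}. What is new in Theorem \ref{thm:bound} is that the scores may be nonlinear functions of the same sample and may summarize arbitrarily many variables. Using some measurements as instruments for others goes back at least to \cite{Madansky1964}. Two groups of proxies are also the basis of \cite{MGT2018} and \cite{Deaner2021}, who impose rank conditions. Adding and subtracting normal noise is the device of \cite{RY2023} and \cite{LDWR2021}, who use it for inference after model selection.

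\cite{Cox2020} gives an asymptotic test for minimum distance models of fixed dimension that allows weakly identified nuisance parameters and exploits inequality constraints. In high dimensions, \cite{BN2006} assume strong factors. \cite{BN2023} and \cite{FYZ2024} allow weaker factors, but require principal components to be consistent. \cite{Zhu2019} and \cite{BGS2025} allow arbitrarily weak factors and study different parameters, including entries of the common component and signal strengths. \cite{KV2018} show, in linear regression, that a variance can be estimable when the underlying direction is not.

Our assumptions on the errors are stronger than those of \cite{Cox2022}, who only needs them to be uncorrelated. The finite-sample results use normal errors in one group. Theorem \ref{thm:nonnormal} replaces normality by independence in large samples.

Section 2 sets up the model. Section 3 gives the tests. Section 4 studies them under strong identification. Section 5 gives the minimax rate. Section 6 concludes, and the Appendix contains the proofs.

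\section{A Factor Model of Any Dimension}

Let $W$ be an $n\times p$ data matrix with columns $W_1,\dots,W_p$, and suppose that
\begin{equation}\label{model}
W=F\Lambda'+E.
\end{equation}
The $n\times m$ matrix $F$ has rows $f_i'$, and the $p\times m$ matrix $\Lambda$ has rows $\lambda_j'$. The rows of $E$ are iid $N(0,\Phi)$ and independent of $F$, where $\Phi=\diag(\phi_1,\dots,\phi_p)$. The factors may be fixed or random, with any dependence across observations, and $p$ may exceed $n$.\footnote{An intercept and other exogenous regressors can be removed by premultiplying the data by an orthonormal basis for their orthogonal complement. This reduces $n$ by the number of regressors.}

When we discuss loadings or factor variances, we follow \cite{Cox2022} and set the first $m$ rows of $\Lambda$ equal to $I_m$. We call $W_1,\dots,W_m$ the anchors. We write $\Sigma=\Var(f_i)$ and $\sigma_1^2=\Sigma_{11}$.

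We also consider a regression with latent controls,
\begin{equation}\label{regression}
y=x\theta+F\gamma+e,
\end{equation}
where $\theta$ is a scalar and $e\sim N(0,\sigma_e^2I_n)$ is independent of $(F,x,E)$. The matrix $E$ is independent of $(F,x)$. The dependence between $x$ and $F$ is unrestricted.

For $J\subset\{1,\dots,p\}$, let $W_J$ collect the corresponding columns of $W$ and $\Lambda_J$ the corresponding rows of $\Lambda$. We write $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$ for the Euclidean, operator, and Frobenius norms. For a subspace $\cA$, let $P_\cA$ be the orthogonal projection onto $\cA$, and let $M_\cA=I-P_\cA$. The $k$th canonical correlation between two subspaces, $r_k(\cA,\cB)$, is the $k$th largest singular value of $P_\cA P_\cB$. It cannot decrease when either subspace is enlarged.

\begin{definition}
A score rule is a measurable map $S$ from matrices with $n$ rows to subspaces of $\R^n$. It is equivariant if $S(OX)=OS(X)$ for every $X$ and every orthogonal $n\times n$ matrix $O$.
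\end{definition}

\textbf{Remarks.} \textbf{2.1.} The column span of $X\omega$ is equivariant whenever the weights $\omega$ depend on $X$ only through $X'X$. This includes principal components, sparse principal components, partial least squares, and maximum likelihood factor scores. The weights may also depend on a separate training sample.

\textbf{2.2.} We impose no rank condition on $F$ or on the non-anchor loadings. For validity, $m$ only needs to be an upper bound on the number of factors. An overstated $m$ can eliminate power, because a spare factor can imitate an error term. \qed

\section{Finite-Sample Tests}

Each null hypothesis will imply that two observable matrices, $X_1$ and $X_2$, have the following structure.

\begin{assumption}\label{ass}
$X_1=F\Gamma'+E_1$, where $F$ is $n\times m$ and $\Gamma$ is nonrandom. The matrix $E_1$ is independent of $(F,X_2)$, and $OE_1$ has the same distribution as $E_1$ for every orthogonal $O$.
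\end{assumption}

The last condition holds if the rows of $E_1$ are iid normal with mean zero and any covariance matrix. No model is needed for $X_2$.

\begin{theorem}\label{thm:bound}
Let Assumption \ref{ass} hold. Let $\cA=S_1(X_1)$ and $\cB=S_2(X_2)$, where $S_1$ is an equivariant score rule and $S_2$ is any score rule. Suppose $\dim\cA\le a$ and $\dim\cB\le b$, where $a,b>m\ge0$ and $n\ge a+b$. Write $r_k=r_k(\cA,\cB)$ and $d=\min(a,b)-m$.

Let $r_1^*\ge\dots\ge r_d^*$ be the canonical correlations between a uniformly distributed $(a-m)$-dimensional subspace of $\R^{n-2m}$ and a fixed $(b-m)$-dimensional subspace. Then
\begin{equation}\label{bound}
\E\big[h(r_{m+1},\dots,r_{m+d})\mid F,X_2\big]\le \E\, h(r_1^*,\dots,r_d^*)
\end{equation}
for every bounded measurable $h$ that is nondecreasing in each argument. In particular, if $a=b=m+1$, then
\begin{equation}\label{T}
T=(n-2m-1)\frac{r_{m+1}^2}{1-r_{m+1}^2}
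\end{equation}
is stochastically no larger than the square of a t random variable with $n-2m-1$ degrees of freedom.
\end{theorem}

Table \ref{table} lists four hypotheses. In the first two rows, a natural choice for each of $\cA$ and $\cB$ is the span of the first column and $m$ factor scores, so that (\ref{T}) applies.

\begin{table}[ht]
\centering
\caption{Hypotheses that Imply Assumption \ref{ass}}\label{table}
\medskip
{\small
\begin{tabular}{llll}
\hline\hline
Hypothesis&$X_1$&$X_2$&Factors in $X_1$\\
\hline
$\phi_1=\phi_0$&$(W_1+\sqrt{\phi_0}\,\xi,\ W_{J_1})$&$(W_1-\sqrt{\phi_0}\,\xi,\ W_{J_2})$&$m$\\
$\theta=\theta_0$&$(y-x\theta_0,\ W_{J_1})$&$(x,\ W_{J_2})$&$m$\\
$\lambda_{p1}=\lambda_0$&$(W_p-\lambda_0W_1,\ W_2,\dots,W_m)$&$(W_{m+1},\dots,W_{p-1})$&$m-1$\\
At most $m$ factors&$W_{J_1}$&$W_{J_2}$&$m$\\
\hline
\end{tabular}

\medskip
\parbox{0.93\textwidth}{\emph{Note:} $J_1$ and $J_2$ are disjoint and chosen independently of the data. In the first row they exclude variable 1, and the researcher draws $\xi\sim N(0,I_n)$. In the third row, Theorem \ref{thm:bound} is applied with $m-1$ in place of $m$.}}
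\end{table}

\begin{corollary}\label{cor}
For each hypothesis in Table \ref{table}, the test that rejects when $r_{m+1}$ exceeds the $1-\alpha$ quantile of $r_1^*$ has level $\alpha$. This holds for every $p$, $F$, $\Lambda$, and $\Phi$, and all score rules allowed by Theorem \ref{thm:bound}.
\end{corollary}

Only the first row needs comment. Let $\epsilon_1$ be the first column of $E$. The vectors $\epsilon_1+\sqrt{\phi_0}\xi$ and $\epsilon_1-\sqrt{\phi_0}\xi$ are jointly normal with cross-covariance $(\phi_1-\phi_0)I_n$. They are therefore independent exactly when the null hypothesis is true. Under the alternative, they create one more canonical correlation between the groups.

\medskip
\textbf{Remarks.} \textbf{3.1.} These are plug-in tests. When $\dim\cA=m+1$, the quantity $r_{m+1}$ is the minimum of $|P_\cB u|$ over unit vectors $u\in\cA$. Thus $T$ is an Anderson-Rubin statistic minimized over $m$ nuisance coefficients, none of which has to be identified.

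\textbf{3.2.} The critical value is almost the best possible. If both groups measure the factors without error, then in the second row of Table \ref{table}, $r_{m+1}$ is the absolute partial correlation of $y-x\theta_0$ and $x$ given $F$. Its exact distribution corresponds to $n-m-1$ degrees of freedom, compared with our $n-2m-1$.

\textbf{3.3.} With iid normal factors, $|W_1|^2/(\sigma_1^2+\phi_1)$ has the $\chi_n^2$ distribution. Combining this pivot with the test for $\phi_1$ by Bonferroni's inequality gives a finite-sample confidence set for $(\sigma_1^2,\phi_1)$. Sets for the factor variance and the signal-to-noise ratio follow.

\textbf{3.4.} Splitting all $m$ anchors gives a joint test that their error variances equal the diagonal of $\Phi_0$. Let $\rho_j$ be the vector of covariances between variable $j$ and the anchors. Let $\Sigma_0$ be the covariance matrix of the anchors minus $\Phi_0$, and suppose it is nonsingular. The population cross-covariance of the two groups then has rank $m$ if and only if $\Cov(W_{ji},W_{ki})=\rho_j'\Sigma_0^{-1}\rho_k$ for $j\in J_1$ and $k\in J_2$. For $m=1$, these are the nontrivial moments of \cite{Cox2022} that link the two groups. \qed
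\medskip

Normality can be relaxed in large samples when the scores are linear, with weights that are fixed or come from a training sample. Let $\cA$ and $\cB$ be the column spans of matrices with rows $A_i'$ and $B_i'$, where
\begin{equation}\label{linear}
A_i=\Gamma f_i+e_{1i}+c_1(\epsilon_i+\tilde\xi_i),\qquad B_i=e_{2i}+c_2(\epsilon_i-\tilde\xi_i)
\end{equation}
take values in $\R^{m+1}$, and $\Gamma$, $c_1$, and $c_2$ are nonrandom. The scalar $\epsilon_i$ is the error of the variable that is split, and $\tilde\xi_i$ is the added noise. The term $e_{2i}$ includes the common component of the second group. In the last three rows of Table \ref{table}, $c_1=c_2=0$.

\begin{theorem}\label{thm:nonnormal}
Fix $m$. For each $n$, let the variables in (\ref{linear}) be iid across $i$, with a distribution and coefficients that may depend on $n$. Suppose that
\begin{enumerate}
\item[(i)] $(f_i,e_{2i})$, $e_{1i}$, $\epsilon_i$, and $\tilde\xi_i$ are independent, have mean zero and finite fourth moments, and $\Var(\epsilon_i)=\Var(\tilde\xi_i)>0$;
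\item[(ii)] $\Var(A_i)$ and $\Var(B_i)$ are nonsingular, and $\E|\Var(A_i)^{-1/2}A_i|^5$ and $\E|\Var(B_i)^{-1/2}B_i|^5$ are bounded in $n$;
\item[(iii)] the excess kurtoses of $\epsilon_i$ and $\tilde\xi_i$ sum to a number in $[0,\bar k]$.
\end{enumerate}
Then $\limsup_n\Pr\big(T>(1+\bar k/4)\chi^2_{1,1-\alpha}\big)\le\alpha$.
\end{theorem}

\textbf{Remark.} \textbf{3.5.} When no variable is split, we can take $\bar k=0$. Otherwise, non-normality matters only through the kurtosis of one error. The sum in (iii) is always nonnegative if $\tilde\xi_i$ is drawn with excess kurtosis 2. \qed

\section{Strong Identification}

A stochastic bound could be far from tight. The next theorem shows that this one is tight once the first $m$ canonical correlations are large relative to sampling error. In this section, $m\ge1$ is fixed, $n\to\infty$, and $p$ may depend on $n$ in any way. Let $\cF$ be the column span of $F$.

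\begin{theorem}\label{thm:strong}
(a) In the setting of Theorem \ref{thm:bound}, suppose $\dim\cA=\dim\cB=m+1$ and $\sqrt n\,r_m\to_p\infty$. Then $T\to_d\chi_1^2$.

(b) In the regression (\ref{regression}), let $F$ have rank $m$ and let $\sigma_e>0$ be fixed. Let $\hat\cF_g=S_g(W_{J_g})$ be $m$-dimensional for $g=1,2$, with $S_1$ equivariant. Compute $T$ from $\cA=\spn(y-x\theta_0)+\hat\cF_1$ and $\cB=\spn(x)+\hat\cF_2$. Suppose that $\sqrt n(\theta-\theta_0)$ is bounded and
\[
\|P_{\hat\cF_g}-P_\cF\|\to_p0\ \text{ for }g=1,2,\qquad |x|^2+|F\gamma|^2=O_p(n),\qquad n/|M_\cF x|^2=O_p(1).
\]
Then $T-t_F^2\to_p0$, where $t_F$ is the t-statistic for $\theta=\theta_0$ in the least squares regression of $y$ on $(x,F)$.
\end{theorem}

\textbf{Remarks.} \textbf{4.1.} Part (a) does not require consistent scores. Its condition concerns an observable quantity, so $nr_m^2$ serves as a diagnostic for weak identification.

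\textbf{4.2.} Part (b) covers the null and local alternatives, and it needs no rate of convergence. By comparison, least squares on estimated factors is justified in \cite{BN2006} when the factors are strong and $\sqrt n/p\to0$. If the conditions of part (b) fail, our test still has level $\alpha$.

\textbf{4.3.} Splitting a variable has a cost. Take $m=1$, $p=3$, iid normal factors, and nonzero loadings, and let $s_j=\phi_j/\lambda_j^2$. By Lemma \ref{lem} in the Appendix, the local power of $T$ is that of an estimator of $\phi_1$ with asymptotic variance $(2\phi_1+s_2)(2\phi_1+s_3)$. By the delta method, the maximum likelihood estimator has asymptotic variance $(\phi_1+s_2)(\phi_1+s_3)+\phi_1^2$. The ratio is at most 2, and it tends to 1 as both loadings tend to zero. \qed

\section{Weak Identification and Weak Factors}

We now ask how precisely $\phi_1$ and $\sigma_1^2$ can be learned. Fix $L\ge2$. Let $\cP$ be the set of anchored models (\ref{model}) in which the $f_i$ are iid $N(0,\Sigma)$, and in which the eigenvalues of $\Sigma$ and all the $\phi_j$ lie in $[1/L,L]$. The non-anchor loadings are unrestricted.

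\begin{definition}
For $J\subset\{2,\dots,p\}$, let $\kappa(J)$ be the smallest eigenvalue of $\Lambda_J'\Lambda_J$. The strength of identification is
\[
\kappa^*=\max\ \min\{\kappa(J_1),\kappa(J_2)\},
\]
where the maximum is over partitions $(J_1,J_2)$ of $\{2,\dots,p\}$. For $\kappa>0$, let
\[
R(\kappa)=1+\frac1\kappa+\frac{p}{n\kappa^2}.
\]
\end{definition}

The inequality $\kappa^*>0$ is the row-deletion condition of \cite{AR1956} applied to the first row. Strong factors in a large panel correspond to $\kappa^*$ of order $p$.

Principal components are poor scores when $\kappa^*$ is small. We instead use the anchors to learn the weights, much as in the split-sample estimator of \cite{AK1995}. Let $n\ge6m+2$, choose an integer $H$, and proceed as follows.

\begin{enumerate}
\item[(1)] Call the first $\lfloor n/2\rfloor$ observations the training sample. Denote its data matrix by $W^0$ and its anchors by $Z^0$.
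\item[(2)] Draw $H$ independent partitions $(J_1,J_2)$ of $\{2,\dots,p\}$, assigning each variable by a fair coin. Let $N_g$ be the set of non-anchors in $J_g$.
\item[(3)] On the remaining observations, take as scores for group $g$ the anchors in $J_g$ and the $m$ columns of $W_{N_g}(W_{N_g}^0)'Z^0$.
\item[(4)] Draw one standard normal vector $\xi$. Let $\cA$ be spanned by $W_1+\sqrt{\phi_0}\xi$ and the scores of group 1, and $\cB$ by $W_1-\sqrt{\phi_0}\xi$ and the scores of group 2. Test $\phi_1=\phi_0$ at level $\alpha/H$ by Corollary \ref{cor}, with $a$ and $b$ equal to the numbers of columns.
\end{enumerate}

Let $CS$ be the set of $\phi_0\ge0$ that none of the $H$ tests rejects.

\begin{theorem}\label{thm:upper}
(a) In every model (\ref{model}), $\Pr(\phi_1\in CS)\ge1-\alpha$.

(b) Let $\eta\in(0,1)$ and $H\ge4^{m+1}\log(2/\eta)$. There are constants $c,C>0$, depending only on $(m,L,\alpha,\eta,H)$, with the following property. For any $n$, $p$, model in $\cP$, and partition $(J_1^*,J_2^*)$ of $\{2,\dots,p\}$ such that
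\[
\delta=\sqrt{R(\kappa(J_1^*))\,R(\kappa(J_2^*))/n}\le c,
\]
we have
\[
\Pr\big(CS\subset[\phi_1-C\delta,\ \phi_1+C\delta]\big)\ge1-\eta.
\]
In particular, the conclusion holds with $\delta=R(\kappa^*)/\sqrt n$ whenever this number is at most $c$.
\end{theorem}

The partition $(J_1^*,J_2^*)$ need not be known. If it is known, the proof shows that one can use it in step (2) and take $H=1$. Because $\delta\ge n^{-1/2}$, the confidence set for $\sigma_1^2$ in Remark 3.3 has the same rate. No procedure improves on the rate $R(\kappa^*)/\sqrt n$, even if it is given a lower bound on $\kappa^*$.

\begin{theorem}\label{thm:lower}
Let $\eta\in(0,1)$. There is a constant $c>0$, depending only on $(m,\eta)$, such that the following holds for all $n\ge2$, $p\ge3m$, and $\kappa>0$. Let $\cP_\kappa$ contain the models in $\cP$ with $\kappa^*\ge\kappa$, and let
\[
\Delta=c\min\{1,\ R(\kappa)/\sqrt n\}.
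\]
Every estimator $\hat\phi$ satisfies $\sup_{\cP_\kappa}\Pr(|\hat\phi-\phi_1|\ge\Delta/2)\ge(1-\eta)/2$. Every confidence set $I$ with coverage at least $1-\alpha$ on $\cP_\kappa$ satisfies
\[
\sup_{\cP_\kappa}\Pr(\operatorname{diam}I\ge\Delta)\ge1-2\alpha-\eta.
\]
The same statements hold for $\sigma_1^2$. Randomized procedures are allowed.
\end{theorem}

\textbf{Remarks.} \textbf{5.1.} Since the variances are bounded on $\cP$, the two theorems show that the minimax rate on $\cP_\kappa$ is $\min\{1,R(\kappa)/\sqrt n\}$. Uniformly consistent estimation is possible if and only if
\begin{equation}\label{threshold}
\frac{\kappa}{n^{-1/2}+p^{1/2}n^{-3/4}}\to\infty.
\end{equation}
The rate is $n^{-1/2}$ if and only if $\kappa$ is at least of order $1+\sqrt{p/n}$. The number of factors affects only the constants.

\textbf{5.2.} Take one factor, fixed $p$, and bounded loadings, and let $s^2=\sum_{2\le j<k}\lambda_j^2\lambda_k^2$. Up to subsequences, \cite{Cox2022} calls a sequence weakly identified when $\sqrt n s$ is bounded. Averaging over partitions shows that some partition has $\kappa(J_1)\kappa(J_2)\ge s^2/2$. Hence $CS$ shrinks at the rate $1/(\sqrt ns)$ whenever $\sqrt ns\to\infty$. The first term in (\ref{threshold}) corresponds to his sequences with loadings of order $n^{-1/4}$. It is the dominant term until $p$ reaches the order of $\sqrt n$.

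\textbf{5.3.} Take one factor, unit variances, $p/n\to\gamma_0>1$, and equal non-anchor loadings whose squares sum to a constant $K>0$. If $1+K<\sqrt{\gamma_0}$, no test based on the sample eigenvalues can detect the factor consistently; see \cite{OMH2013}. Nevertheless, $CS$ has length of order $n^{-1/2}$. Its length still tends to zero if the loadings shrink more slowly than $n^{-5/8}$. Such loadings can be much smaller than their own standard errors.

\textbf{5.4.} Theorem \ref{thm:lower} is a minimax statement. With three or more factors, some models are identified although $\kappa^*=0$, and we do not claim that $CS$ is optimal at those points. We have not optimized the constants. \qed

\section{Conclusion}

Plug-in inference in factor models does not require a division of the parameters into weakly and strongly identified ones. With independent normal errors, a single bound on canonical correlations gives finite-sample tests for any number of factors and measurements. The regression test matches the oracle t-test when the factors can be recovered. The confidence set for a variance attains the minimax rate whether or not they can be recovered. That rate shows that weak identification and weak factors are two regions of the same problem.

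\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:bound}}

Condition on $(F,X_2)$. Let $\cF$ be an $m$-dimensional subspace containing the columns of $F$, and let $G$ be the group of orthogonal matrices that fix $\cF$ pointwise. For $O\in G$, the matrix $OX_1=F\Gamma'+OE_1$ has the same distribution as $X_1$. By equivariance, $O\cA$ has the same distribution as $\cA$. It therefore suffices to prove (\ref{bound}) for the pair $(O\cA,\cB)$, where $\cA$ and $\cB$ are fixed and $O$ is Haar distributed on $G$. Enlarging the subspaces, we may assume that their dimensions are $a$ and $b$.

Choose $\cU\subset\cA\cap\cF^\perp$ of dimension $a-m$. Let $\cS$ be its orthogonal complement in $\cA$, so that $\dim\cS=m$. Both $\cF$ and $\cS$ are orthogonal to $\cU$, and $\dim\cU^\perp\ge2m$. We can therefore choose a subspace $\cH$ of dimension $2m$ with
\[
\cF+\cS\subset\cH\subset\cU^\perp.
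\]
Let $O_1$ be Haar distributed on $G$. Let $O_2$ be independent of $O_1$ and Haar distributed on the subgroup that fixes $\cH$ pointwise. Then $O_1O_2$ is Haar distributed on $G$, and
\[
r_k(O_1O_2\cA,\cB)=r_k(\cS\oplus O_2\cU,\ O_1'\cB).
\]

Condition on $O_1$. Choose $\cV\subset(O_1'\cB)\cap\cS^\perp$ of dimension $b-m$. Choose $\cV^*\subset\cH^\perp$ of dimension $b-m$ that contains $M_\cH\cV$. Neither choice depends on $O_2$. Since $\cV$ has codimension $m$ in $O_1'\cB$, interlacing of singular values gives
\[
r_{m+k}(\cS\oplus O_2\cU,\ O_1'\cB)\le r_k(\cS\oplus O_2\cU,\ \cV)=r_k(O_2\cU,\cV).
\]
The equality uses $\cV\perp\cS$. Because $O_2\cU\subset\cH^\perp$, we have $P_{O_2\cU}P_\cV=P_{O_2\cU}P_{\cV^*}M_\cH P_\cV$. Hence $r_k(O_2\cU,\cV)\le r_k(O_2\cU,\cV^*)$ for every $k$. The subspace $O_2\cU$ is uniformly distributed in $\cH^\perp$, which has dimension $n-2m$. This proves (\ref{bound}).

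If $a=b=m+1$, then $r_1^*$ is the absolute value of one coordinate of a uniform unit vector in $\R^{n-2m}$. This gives the claim about $T$. \qed

\subsection{Proof of Theorem \ref{thm:nonnormal}}

The statistic is unchanged by nonsingular linear transformations of $A_i$ and of $B_i$. Since $\Gamma$ is $(m+1)\times m$, we may assume that $\Var(A_i)=\Var(B_i)=I$ and that the last row of $\Gamma$ is zero. Write $\phi=\Var(\epsilon_i)$. Then $|c_g|^2\le1/(2\phi)$ for $g=1,2$, and the last row of $\mu_n=\sqrt n\,\E A_iB_i'$ is zero.

Let $N_n=n^{-1/2}\sum_i(A_iB_i'-\E A_iB_i')$. By (ii), the sample second moment matrices of $A_i$ and $B_i$ converge in probability to $I$. Hence
\[
\sqrt n\,r_{m+1}=(1+o_p(1))\,\sigma_{\min}(\mu_n+N_n),
\]
where $\sigma_{\min}$ denotes the smallest singular value.

Let $k$ be the sum in (iii), and let $C_n=\sqrt k\,\phi\,c_1c_2'$, so that $\|C_n\|\le\sqrt{\bar k}/2$. Cumulants add over independent terms, so
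\[
\Var(\vect(A_iB_i'))=V_n+\vect(C_n)\vect(C_n)'.
\]
Here $V_n$ is the covariance matrix obtained when $\epsilon_i$ and $\tilde\xi_i$ are replaced by normal variables with the same variance. After that replacement, $A_i-\Gamma f_i$ is independent of $(f_i,B_i)$. Its last coordinate is the last coordinate of $A_i$, say $u_i$. Therefore
\[
\E[u_iA_{i,j}B_iB_i']=\E[u_iA_{i,j}]\,I=1\{j=m+1\}\,I.
\]
Thus, in a normal matrix with covariance $V_n$, the last row is standard normal and independent of the other rows.

It suffices to consider subsequences along which $V_n\to V$ and $C_n\to C$. By Lyapunov's theorem, $N_n\to_dN+\zeta C$, where $N$ is a centered normal matrix with covariance $V$ and $\zeta$ is an independent standard normal scalar. The function $\sigma_{\min}$ is Lipschitz. By Skorokhod's representation, it therefore suffices to bound the distribution of $\sigma_{\min}(\mu_n+N+\zeta C)$.

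Let $w$ be a unit vector that is orthogonal to the first $m$ rows of this matrix and is a measurable function of them. Then
\[
\sigma_{\min}(\mu_n+N+\zeta C)\le|N_{m+1,\cdot}\,w+\zeta C_{m+1,\cdot}\,w|.
\]
Given $(w,\zeta)$, the expression inside the absolute value is normal with variance one. Its mean is at most $\sqrt{\bar k}|\zeta|/2$ in absolute value. The absolute value of a normal variable with unit variance is stochastically increasing in the absolute value of its mean. So the right side is stochastically no larger than $|N(0,1+\bar k/4)|$. Finally, $r_{m+1}\to_p0$, so $T=(1+o_p(1))nr_{m+1}^2$. \qed

\subsection{Proof of Theorem \ref{thm:strong}}

\begin{lemma}\label{lem}
Let $\cA$ and $\cB$ be random $(m+1)$-dimensional subspaces with $\sqrt n\,r_m\to_p\infty$. Suppose that unit vectors $\hat u\in\cA$ and $\hat w\in\cB$ satisfy $|P_\cB\hat u|+|P_\cA\hat w|=O_p(n^{-1/2})$. Then $T=n(\hat u'\hat w)^2+o_p(1)$.
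\end{lemma}

\begin{proof}
Take orthonormal bases of $\cA$ and $\cB$ whose last elements are $\hat u$ and $\hat w$. The canonical correlations are the singular values of the matrix of inner products. Call its upper left $m\times m$ block $Q$, and call the borders $v_1$ and $v_2$. The quantities $v_1$, $v_2$, and $\hat u'\hat w$ are $O_p(n^{-1/2})$. Hence $\sigma_{\min}(Q)\ge r_m-O_p(n^{-1/2})$, and $\|Q^{-1}\|=o_p(\sqrt n)$. In the factorization
\[
\begin{pmatrix}Q&v_1\\v_2'&\hat u'\hat w\end{pmatrix}
=\begin{pmatrix}I&0\\v_2'Q^{-1}&1\end{pmatrix}
\begin{pmatrix}Q&0\\0&\hat u'\hat w-v_2'Q^{-1}v_1\end{pmatrix}
\begin{pmatrix}I&Q^{-1}v_1\\0&1\end{pmatrix},
\]
the outer matrices are $I+o_p(1)$, and $v_2'Q^{-1}v_1=o_p(n^{-1/2})$. Therefore $r_{m+1}=|\hat u'\hat w|+o_p(n^{-1/2})$.
\end{proof}

\emph{Part (a).} Take $\cF$ and $G$ as in the proof of Theorem \ref{thm:bound}, and replace $\cA$ by $O\cA$, where $O$ is Haar distributed on $G$ given the data and $F$. Choose unit vectors $u\in\cA\cap\cF^\perp$ and $\hat w\in\cB\cap\cF^\perp$, and set $\hat u=Ou$. Each of $Ou$ and $O'\hat w$ is uniform on the unit sphere of $\cF^\perp$. Thus $\E|P_\cB\hat u|^2$ and $\E|P_{O\cA}\hat w|^2$ are at most $(m+1)/(n-m)$, and $\sqrt n\,\hat u'\hat w\to_dN(0,1)$. Apply Lemma \ref{lem}.

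\emph{Part (b).} Write $\tilde y=y-x\theta_0$, $M=M_\cF$, and $D_g=MP_{\hat\cF_g}$. Then $\|D_g\|\to_p0$ and $r_m\to_p1$. With probability tending to one, $P_\cF$ maps $\hat\cF_g$ onto $\cF$ and has an inverse of norm at most 2. So there are $z_g\in\hat\cF_g$ with $P_\cF z_1=P_\cF\tilde y$, $P_\cF z_2=P_\cF x$, and $|z_g|=O_p(\sqrt n)$. Define
\[
u=\tilde y-z_1=M\tilde y-D_1z_1,\qquad w=x-z_2=Mx-D_2z_2.
\]
These lie in $\cA\cap\cF^\perp$ and $\cB\cap\cF^\perp$, respectively. Let $\hat u=u/|u|$, $\hat w=w/|w|$, and $\hat x=Mx/|Mx|$. Both $|u|/\sqrt n$ and $|M\tilde y|/\sqrt n$ converge in probability to $\sigma_e$, and $|\hat w-\hat x|\to_p0$.

Given $(F,x,W_{J_2})$, the distribution of $\hat\cF_1$ is invariant under $G$. Averaging over $G$ gives
\[
\E\|P_\cB D_1\|_F^2\le\frac{m+1}{n-m}\,\E\|D_1\|_F^2=o(1/n),
\]
where the last step uses $\|D_1\|_F^2\le m$. Since $e$ is independent of $(F,\cB)$,
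\[
|P_\cB u|\le|P_\cB Me|+|\theta-\theta_0|\,|x|+\|P_\cB D_1\|\,|z_1|=O_p(1).
\]
So $|P_\cB\hat u|=O_p(n^{-1/2})$, and in particular $\hat u'\hat w=O_p(n^{-1/2})$. Also, $|P_{\hat\cF_1}\hat w|=|D_1'\hat w|=o_p(n^{-1/2})$ and $|P_{\hat\cF_1}\hat u|=|D_1'\hat u|=o_p(1)$. As $\cA$ is spanned by $\hat u$ and $\hat\cF_1$, it follows that $|P_\cA\hat w|=O_p(n^{-1/2})$. Thus Lemma \ref{lem} applies.

Finally,
\[
u'\hat w-\tilde y'\hat x=(e+(\theta-\theta_0)x)'(\hat w-\hat x)-z_1'D_1'\hat w=o_p(1),
\]
because $e$ is independent of $\hat w-\hat x$. Hence $T=(\tilde y'\hat x)^2/\sigma_e^2+o_p(1)$. The statistic $t_F^2$ has the same expansion. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

We have $a+b=3m+1$, so the second sample is large enough for Theorem \ref{thm:bound}. Part (a) follows by conditioning on the training sample and the partitions, and applying Corollary \ref{cor} and Bonferroni's inequality.

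For part (b), let $\kappa_g=\kappa(J_g^*)$. Below, $C$ denotes constants that depend only on $(m,L,\alpha,\eta,H)$. Since $\delta\le c$, we have $n\ge c^{-2}$ and $n\kappa_g\ge c^{-2}$. We can therefore make $n$ and $n\kappa_g$ as large as needed by taking $c$ small.

\emph{Step 1: One of the partitions is good.} For a random partition, let
\[
\Theta_g=(\Lambda_{J_g^*}'\Lambda_{J_g^*})^{-1/2}\,\Lambda_{J_g\cap J_g^*}'\Lambda_{J_g\cap J_g^*}\,(\Lambda_{J_g^*}'\Lambda_{J_g^*})^{-1/2}.
\]
The eigenvalues of $\Theta_g$ lie in $[0,1]$, so the smallest is at least $\det\Theta_g$. By the Cauchy-Binet formula, $\E\det\Theta_g=2^{-m}$. Hence $\det\Theta_g\ge2^{-m-1}$ with probability at least $2^{-m-1}$. The matrices $\Theta_1$ and $\Theta_2$ depend on different coins, so they are independent. With probability at least $1-\exp(-4^{-m-1}H)\ge1-\eta/2$, one of the $H$ partitions therefore satisfies
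\[
\kappa(J_g)\ge2^{-m-1}\kappa_g,\qquad g=1,2.
\]
Condition on the partitions and fix such a one.

\emph{Step 2: The scores measure the factors.} Let $F^0$ and $E^0$ be the factors and errors in the training sample. By Chebyshev's inequality, with probability at least $1-\eta/6$,
\[
\|(F^{0\prime}Z^0)^{-1}\|\le C/n\quad\text{and}\quad\|Z^{0\prime}Z^0\|\le Cn.
\]
Define $\tilde\Lambda_g$ to have the same anchor rows as $\Lambda_{J_g}$, and non-anchor rows
\[
(W^0_{N_g})'Z^0(F^{0\prime}Z^0)^{-1}=\Lambda_{N_g}+(E^0_{N_g})'Z^0(F^{0\prime}Z^0)^{-1}.
\]
In the second sample, the columns of $W_{J_g}\tilde\Lambda_g$ lie in the span of the scores of group $g$.

Let $\Xi_g=\tilde\Lambda_g-\Lambda_{J_g}$. Given $(F^0,Z^0)$, its rows are independent and centered, and their covariance matrices have norm at most $C/n$. Let $\Pi_g$ project onto the $m$-dimensional column span of $\Lambda_{J_g}$. The conditional expectations of $\|\Xi_g\|_F^2$ and $\|\Pi_g\Xi_g\|_F^2$ are at most $Cp/n$ and $C/n$. By Markov's inequality, outside a further event of probability at most $\eta/6$,
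\[
\|\Xi_g\|^2\le Cp/n\quad\text{and}\quad\|\Pi_g\Xi_g\|^2\le C/n,\qquad g=1,2.
\]
Let $v\in\R^m$ be a unit vector and let $\ell=|\Lambda_{J_g}v|$, so that $\ell^2\ge2^{-m-1}\kappa_g$. For $n\kappa_g$ large,
\[
(\Lambda_{J_g}v)'\tilde\Lambda_gv\ge\ell^2-C\ell/\sqrt n\ge\ell^2/2,\qquad|\tilde\Lambda_gv|^2\le2\ell^2+Cp/n.
\]
In particular, $\tilde\Lambda_g'\Lambda_{J_g}$ is nonsingular. If $\tilde\Pi_g$ projects onto the column span of $\tilde\Lambda_g$, then
\begin{equation}\label{signal}
|\tilde\Pi_g\Lambda_{J_g}v|^2\ge\frac{\ell^4/4}{2\ell^2+Cp/n}\ge\frac1{CR(\kappa_g)}.
\end{equation}

Now condition on the training sample. For observation $i$ in the second sample, let $W_{J_g,i}$ be its vector of group-$g$ variables, and write
\[
\tilde f_{gi}=(\tilde\Lambda_g'\Lambda_{J_g})^{-1}\tilde\Lambda_g'W_{J_g,i}=f_i+\nu_{gi}.
\]
By (\ref{signal}), $\Var(\nu_{gi})\preceq L(\Lambda_{J_g}'\tilde\Pi_g\Lambda_{J_g})^{-1}\preceq CR(\kappa_g)I$. The variables $f_i$, $\nu_{1i}$, $\nu_{2i}$, $\epsilon_{1i}$, and $\xi_i$ are independent, centered, and normal.

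\emph{Step 3: Distant values are rejected.} Take the plus sign for $g=1$ and the minus sign for $g=2$, and define
\[
u_{gi}=\frac{W_{1i}\pm\sqrt{\phi_0}\xi_i-\tilde f_{gi,1}}{\sqrt{1+\phi_0}}=\frac{\epsilon_{1i}\pm\sqrt{\phi_0}\xi_i-\nu_{gi,1}}{\sqrt{1+\phi_0}},\qquad V_{gi}=(\tilde f_{gi}',u_{gi})'.
\]
The matrices with rows $V_{1i}'$ and $V_{2i}'$ have their columns in $\cA$ and $\cB$, respectively. For every $\phi_0\ge0$,
\[
\E V_{1i}V_{2i}'=\diag\Big(\Sigma,\ \frac{\phi_1-\phi_0}{1+\phi_0}\Big),\qquad\|\Var(V_{gi})\|\le CR(\kappa_g).
\]

Each $V_{gi}$ is a linear function of the normal vector $(f_i,\nu_{1i},\nu_{2i},\epsilon_{1i},\xi_i)$, which has dimension $3m+2$ and does not depend on $\phi_0$. With probability at least $1-\eta/6$, the sample second moment matrix of its standardized version is within $C/\sqrt n\le1$ of the identity in operator norm. On this event, for all $\phi_0$ simultaneously, the sample second moment matrix of $V_{gi}$ has norm at most $CR(\kappa_g)$, and the sample cross moment is within $C\delta$ of $\E V_{1i}V_{2i}'$. Therefore
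\begin{equation}\label{power}
r_{m+1}\ge\frac{\min\{1/L,\ |\phi_1-\phi_0|/(1+\phi_0)\}-C\delta}{C\sqrt{R(\kappa_1)R(\kappa_2)}}.
\end{equation}

Let $n_1$ be the size of the second sample. Then $\E(r_1^*)^2\le(a-m)(b-m)/(n_1-2m)$, so the critical value is at most $C/\sqrt n$ by Markov's inequality. By (\ref{power}), every $\phi_0\in CS$ satisfies
\[
\min\{1/L,\ |\phi_1-\phi_0|/(1+\phi_0)\}\le C\delta.
\]
For $c$ small, $C\delta<1/L\le1/2$. Then $|\phi_1-\phi_0|\le C\delta(1+\phi_0)$, which forces $\phi_0\le2L+1$. Hence $|\phi_1-\phi_0|\le C\delta$. The excluded events have total probability at most $\eta$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The main step is a truncated second moment calculation, a standard technique for spiked models; see \cite{PWBM2018}. Here it has to be carried out conditionally on what the anchor reveals about the loadings. We write $\TV$ for total variation distance.

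\emph{Step 1: Reduction to one factor.} Take the factors to be independent, and let $\phi_j=1$ for $j\ge2$. Give each of the factors $2,\dots,m$ unit variance, its anchor, and two more variables that load only on it, with loading $\sqrt\kappa$. These variables will have the same distribution throughout, and they are independent of the rest. So we can ignore them.

There remain $q=p-3m+2$ non-anchors, and $q\ge\max\{2,2p/(3m)\}$. Let $K=3\kappa$ and $\pi=\sqrt{K/q}\,\zeta$, where $\zeta\in\{-1,1\}^q$. For $t\in[0,1]$, set
\begin{equation}\label{path}
\sigma_1^2=\frac1{1+t},\qquad\phi_1=1+\frac t{1+t}.
\end{equation}
Let the $q$ variables load only on the first factor, with loadings either $\pi$ or $(1+t)\pi$. All of these models are in $\cP_\kappa$, because the $q$ variables can be divided into two groups of size at least $q/3$.

Both parameters in (\ref{path}) differ from their values at $t=0$ by at least $t/2$. Suppose that a mixture of models at $t$ is within total variation distance $\eta$ of a mixture of models at 0. Then the standard two-point argument gives the claim for estimators with $\Delta=t/2$. Also, under the mixture at 0, a confidence set contains both parameter values with probability at least $1-2\alpha-\eta$.

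It is therefore enough to find such mixtures, for some $c=c(\eta)\le1$, whenever $t\le c$ and
\[
\text{(A) }\ t\le\frac c{\sqrt n},\qquad\text{(B) }\ t\le\frac c{K\sqrt n},\qquad\text{or}\qquad\text{(C) }\ t\le\frac{cq}{K^2n^{3/2}}.
\]
Indeed, the largest of these three bounds is at least a constant times $R(\kappa)/\sqrt n$.

\emph{Step 2: Cases (A) and (B).} In case (A), keep the loadings fixed at $\pi$. The data are a fixed function of the factors and errors, whose distributions at $t$ and 0 have Kullback-Leibler divergence at most $nt^2\le c^2$. Pinsker's inequality gives the result.

In cases (B) and (C), use the loadings $(1+t)\pi$. Let $X$ be the $n\times q$ matrix of non-anchors. Comparing covariance matrices shows that we can write
\[
W_1=z+z_1,\qquad X=(z+\sqrt t\,v)\pi'+\tilde E,
\]
where $z,z_1,v\in\R^n$ and $\tilde E$ have independent standard normal entries. Since $W_1$ is obtained from $z$ by adding noise that does not depend on $t$, it suffices to compare the distributions of $(z,X)$. For fixed $\zeta$, their Kullback-Leibler divergence is
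\[
\frac n2\big(tK-\log(1+tK)\big)\le\frac{nt^2K^2}4.
\]
This settles case (B).

\emph{Step 3: Decomposition in case (C).} Let $\zeta$ be uniform on $\{-1,1\}^q$, and let $\tau^2=nK^2/q$. Our assumptions are $t\le c$ and $\sqrt n\,t\tau^2\le c$.

Given $z$, rotate the observations so that the first coordinate points along $z$, and use the same notation for the rotated $v$. The first row of $X$ and the remaining rows become
\[
Y=s\pi+N(0,I_q),\qquad X_-=\sqrt t\,v_-\pi'+\tilde E_-,\qquad\text{where }s=|z|+\sqrt t\,v_1.
\]
Let $Q_{s,t}$ be the distribution of $(Y,X_-)$ for a given value of $s$. By convexity and the triangle inequality, the distance to be bounded is at most
\begin{equation}\label{twoterms}
\E\TV(Q_{s,0},Q_{|z|,0})+\E\TV(Q_{s,t},Q_{s,0}).
\end{equation}

\emph{Step 4: The first term.} The coordinates of $Y$ are iid from $\frac12N(\mu,1)+\frac12N(-\mu,1)$, where $\mu=s\sqrt{K/q}$. Parameterize this family by $\nu=\mu^2$. The score of one coordinate is
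\[
\tfrac12\big(Y_j\tanh(\mu Y_j)/\mu-1\big).
\]
Its variance is at most $\frac14\min\{\E Y_j^4,\ \E Y_j^2/\nu\}\le4$, as one sees by using the first bound for $\nu\le1$ and the second for $\nu\ge1$. So the square root of the density is a 1-Lipschitz function of $\nu$ in $L^2$. Squared Hellinger distance is subadditive over products, and Hellinger distance bounds $\TV$. Hence
\[
\TV(Q_{s,0},Q_{|z|,0})\le\big|s^2-|z|^2\big|\,K/\sqrt q.
\]
Since $\E\big|s^2-|z|^2\big|\le3\sqrt{tn}$, the first term in (\ref{twoterms}) is at most $3\sqrt t\,\tau\le3\sqrt c$.

\emph{Step 5: The second term.} Fix $D>1$. Since $\E s^2\le2n$, we have $s^2\le Dn$ with probability at least $1-2/D$. Fix such an $s$.

The vector $Y$ has the same distribution under $Q_{s,t}$ and $Q_{s,0}$. Their likelihood ratio $\mathcal L$ is the expectation of
\[
\exp\big(\sqrt t\,v_-'X_-\pi-t|v_-|^2K/2\big)
\]
over $v_-$ and over the posterior distribution of $\pi$ given $Y$. Let $\mathcal L_D\le\mathcal L$ be the same expectation restricted to the event $|v_-|^2\le Dn$. Under $Q_{s,0}$, we have $\E\mathcal L_D\ge1-1/D$.

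Let $\bar v_-$ be an independent copy of $v_-$, and let $\pi$ and $\bar\pi$ be conditionally independent draws from the posterior. Integrating first over $X_-$ and then over $\bar v_-$ gives
\begin{equation}\label{second}
\E\mathcal L_D^2\le\E\Big[1\{|v_-|^2\le Dn\}\exp\big(t\,(v_-'\bar v_-)(\pi'\bar\pi)\big)\Big]\le\E\exp\big(Dnt^2(\pi'\bar\pi)^2/2\big).
\end{equation}

Given $Y$, the signs $\zeta_j$ are independent with means $\tanh(\mu Y_j)$. Unconditionally, the products $\zeta_j\bar\zeta_j$ are therefore iid signs with mean
\[
\beta=\E\tanh^2(\mu Y_j)\le\min\{1,\ \nu(1+\nu)\}\le2\nu.
\]
Thus $\pi'\bar\pi=K\beta+KU/\sqrt q$, where $U=q^{-1/2}\sum_j(\zeta_j\bar\zeta_j-\beta)$ and $0\le K\beta\le2D\tau^2$. By Hoeffding's lemma, $\E e^{xU}\le e^{x^2/2}$ for all $x$. Integrating this bound against a normal density gives $\E e^{xU^2}\le(1-2x)^{-1/2}$ for $0\le x<1/2$. The exponent in (\ref{second}) is at most
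\[
4D^3nt^2\tau^4+Dt^2\tau^2U^2\le4D^3c^2+Dc^2U^2.
\]
For $2Dc^2<1$, it follows that $\E\mathcal L_D^2\le e^{4D^3c^2}(1-2Dc^2)^{-1/2}$. Hence
\[
2\TV(Q_{s,t},Q_{s,0})\le\E(\mathcal L-\mathcal L_D)+\E|\mathcal L_D-1|\le\frac1D+\Big(\frac{e^{4D^3c^2}}{\sqrt{1-2Dc^2}}-1+\frac2D\Big)^{1/2}.
\]
Taking $D$ large and then $c$ small makes (\ref{twoterms}) at most $\eta$. \qed

\end{document}
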